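\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Stable energy levels]{A short proof of the Macarini--Paternain theorem on stable energy levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Macarini and Paternain. It says that stable energy levels of Tonelli Hamiltonians carry closed orbits, that stability at the Ma\~n\'e critical value forces a closed orbit in every free homotopy class, and that stable critical levels occur on $\T^n$ for all $n\geq 2$. Our auxiliary Hamiltonian is a smoothed maximum of two exponentials, and one formula stabilizes the examples in all dimensions.
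\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a closed connected manifold and $H:T^*M\to\R$ is a Tonelli Hamiltonian. Thus $H$ is smooth, its Hessian along the fibres is positive definite, and $H(x,p)/|p|\to\infty$ as $|p|\to\infty$. Each covering $\widehat M\to M$ determines a Ma\~n\'e critical value
\[
\inf_{u\in C^\infty(\widehat M,\R)}\ \sup_{x\in\widehat M}\widehat H(x,d_xu),
\]
where $\widehat H$ is the lift of $H$. The universal and abelian coverings give the values $c_u(H)\leq c_0(H)$. We put $\Sigma_k=H^{-1}(k)$ and $e(H)=\max_x\min_pH(x,p)$. Every $k>e(H)$ is a regular value.

Write $\xi$ for the Liouville form, set $\omega=d\xi$, and define $X_H$ by $i_{X_H}\omega=-dH$. A nonempty regular level $\Sigma_k$ is {\it stable} if it carries a 1-form $\lambda$ with
\[
\lambda(X_H)>0,\qquad i_{X_H}d\lambda=0.
\]
The notion goes back to Hofer and Zehnder \cite{HZ}. It includes the levels of contact type, for which one can take $d\lambda=\pm\omega|_{\Sigma_k}$.

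The examples studied in \cite{CFP} suggest that the Ma\~n\'e critical level is usually unstable. An exception on $\T^2$, of contact type, was found by Contreras, Macarini and Paternain \cite[Example 5.1]{CMP}. Macarini and Paternain \cite{MP} then obtained an obstruction to stability, together with stable examples in every dimension. Our purpose is to give a simpler proof of their result:

\medskip

\noindent{\bf Theorem.} {\it
A stable level of a Tonelli Hamiltonian $H$ always carries a closed orbit. If some free homotopy class of $M$, trivial or not, contains no projection of a closed orbit with energy $c_u(H)$, then $\Sigma_{c_u(H)}$ is not stable. For each $n\geq2$ there is a Tonelli Hamiltonian on $\T^n$ with $e<c_u=c_0$ whose Ma\~n\'e critical level is stable.}

\medskip

We keep the plan of \cite{MP} and replace the constructions that carry it out. The first step is to find a Tonelli Hamiltonian whose levels near a given stable level all have the same dynamics. In \cite[Lemma 2.1]{MP} this is done by interpolating between two families of hypersurfaces with three auxiliary functions, recovering a Hamiltonian from the implicit function theorem, and making it convex through the curvature of its levels. The later accounts \cite[Corollary 8.4]{Ab} and \cite[Proposition 1.9]{Be2} refer back to that construction. In Lemma \ref{lemma:max} we take a smoothed maximum of two convex functions instead, so there are no intermediate hypersurfaces to construct or control. The smoothed maximum is a standard tool in convexity (see \cite{Az}). So is composing a defining function with a strongly convex function (see \cite{HM}), and an exponential is used for this purpose in \cite{MP}.

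The second step raises the dimension. In \cite{MP} circles are added one at a time, and each stage requires a new modification of the Hamiltonian, the integration of a differential equation, and a comparison of critical values. Proposition \ref{prop:product} adds all the circles at once. Our form has the same shape as the one in \cite[Proposition 2.3]{MP} (compare also the $\T^2$-invariant forms in \cite{CV}), but it is given by a closed formula whose positivity is automatic. The critical value is then found with Rolle's theorem.

The starting point on $\T^2$ is a variant of the example in \cite{CMP}. Its contact property is derived in \cite{MP} from McDuff's criterion and Mather's theory of minimizing measures. Benedetti \cite[Chapter 4]{Be1} later constructed contact forms on such critical levels explicitly. We also write one down, in Lemma \ref{lemma:torus}, and claim no novelty for this step.

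\section{Preliminary results}

We quote three facts, all of which are also quoted in \cite{MP}. The first is a case of the coisotropic neighborhood theorem (see \cite[Proposition 2.6]{CFP}).

\begin{enumerate}
\item[(A)] If $\lambda$ stabilizes $\Sigma=\Sigma_k$, then a neighborhood of $\Sigma$ can be identified with $\Sigma\times(-\ep,\ep)$ so that $\Sigma=\Sigma\times\{0\}$ and $\omega=\omega|_\Sigma+d(s\lambda)$, where $s$ is the second coordinate.
\end{enumerate}

The other two hold for every Tonelli Hamiltonian $G$ on $T^*M$ and do not involve stability. They are \cite[Theorem 27]{CIPP} and \cite[Theorem D]{Co}. See \cite[Theorem 1.6]{Be2} for a statement with the present definitions.

\begin{enumerate}
\item[(B)] If $r>c_u(G)$, every nontrivial free homotopy class of $M$ contains the projection of a closed orbit in $G^{-1}(r)$.
\item[(C)] For almost every $r>\min G$ the level $G^{-1}(r)$ contains a closed orbit, which can be chosen with contractible projection when $r<c_u(G)$.
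\end{enumerate}

\begin{Lemma}\label{lemma:max}
Let $\Sigma=\Sigma_k$ be a stable level of $H$. There are a Tonelli Hamiltonian $G>0$ and a 1-form $\alpha$ on an open neighborhood $W$ of $\Sigma$ such that:
\begin{enumerate}
\item $G-1$ and $H-k$ have the same sign at every point, so that $G^{-1}(1)=\Sigma$;
\item $\alpha(X_G)=G$ and $i_{X_G}d\alpha=0$ on $W$;
\item for $r$ near $1$, the level $G^{-1}(r)$ is a nonempty subset of $W$, and each of its closed orbits is freely homotopic in $T^*M$ to a closed orbit of $H$ in $\Sigma$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We may assume $k=0$. Take a stabilizing form $\lambda$ and the collar given by (A). Extend $\lambda$ and $R=X_H/\lambda(X_H)$ from $\Sigma$ to the collar, independently of $s$. Then
\[
i_R\omega=i_R(\omega|_\Sigma+ds\wedge\lambda+s\,d\lambda)=-ds,
\]
so $X_s=R$. In particular $dH=\lambda(X_H)\,ds$ at the points of $\Sigma$. Hence $s=fH$ near $\Sigma$, with $f$ smooth and positive.

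Let $F=e^{As}$ with $A>0$, so that $X_F=AFR$. It suffices to find a Tonelli Hamiltonian $G>0$ which satisfies (1) and equals $F$ on a smaller collar $W$. Indeed, (2) then holds with $\alpha=\lambda/A$. Since $G$ is proper and $G^{-1}(1)=\Sigma$, for $r$ near $1$ the level $G^{-1}(r)$ lies in $W$ and is a slice $\Sigma\times\{s\}$. Sliding $s$ to $0$ gives (3).

We first choose $A$. Fix a Riemannian metric on $M$, and let $D$ denote differentiation along a straight line of unit speed in a fibre. At a point of $\Sigma$, completing the square gives
\begin{equation}\label{eq:hess}
\frac{D^2F}{A}=f\,D^2H+2\,Df\,DH+Af^2(DH)^2\geq f\,D^2H-\frac{(Df)^2}{Af^2}.
\end{equation}
By compactness we can fix $A$ so large that the right-hand side is positive at all points of $\Sigma$ and in all directions. Choose $\delta>0$ so small that on $U=\{|H|\leq\delta\}$ the function $F$ is defined, its fibre Hessian is positive definite, and $f>0$. Then $F-1$ has the sign of $H$ on $U$.

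Pick $a\in(0,1)$ with $F<a$ on $\{H=-\delta\}$. For $B>0$ the function
\[
E=a+e^{B(H-\delta/2)}
\]
is a Tonelli Hamiltonian. Taking $B$ large and then $\tau>0$ small, we have
\begin{equation}\label{eq:order}
E>F+\tau\ \text{ on }\{|H|=\delta\},\qquad E+\tau<1\ \text{ on }\{H\leq0\}.
\end{equation}
Let $\sigma:\R\to\R$ be smooth and convex, with $\sigma(t)=\max(t,0)$ for $|t|\geq\tau$. Note that $0\leq\sigma'\leq1$. Define
\[
G=F+\sigma(E-F)\ \text{ on }U,\qquad G=E\ \text{ outside }U.
\]
By \eqref{eq:order}, $G=E$ near $\{|H|=\delta\}$ and $G=F$ near $\Sigma$. Thus $G$ is smooth and superlinear. It is Tonelli because on $U$
\[
D^2G=(1-\sigma')\,D^2F+\sigma'\,D^2E+\sigma''\cdot(DE-DF)^2>0.
\]
Finally, on $U$ we have $0<F\leq G\leq\max(F,E+\tau)$, which together with \eqref{eq:order} gives (1) there. Outside $U$ we have $E>1$ where $H>\delta$, and $0<E<1$ where $H<-\delta$.
\end{proof}

\begin{Remark}
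{\rm Estimate \eqref{eq:hess} does not need $\Sigma$ to be transverse to the fibres, so the lemma also covers the levels below $e(H)$.}
\end{Remark}

Now let $N$ be a closed Riemannian manifold and write $(y,\eta)$ for the points of $T^*N$. With $G$ as in the lemma,
\[
\bar G(x,p,y,\eta)=G(x,p)+\tfrac12|\eta|^2
\]
is a Tonelli Hamiltonian on $T^*(M\times N)$.

\begin{Proposition}\label{prop:product}
The level $\bar\Sigma=\bar G^{-1}(1)$ is stable.
\end{Proposition}

\begin{proof}
The level is regular because $1$ is a regular value of $G$, by (2). Put $X=X_{\bar G}$, $\rho=|\eta|$ and $w=\rho/G$. The functions $G$, $\rho$ and $w$ are constant along the orbits of $X$. Where $\rho>0$, let $\mu=\xi_N/\rho$, with $\xi_N$ the Liouville form of $T^*N$. We regard $\alpha$ and $\mu$ as forms on the product. From (2) and the identities $\xi_N(X)=\rho^2$ and $i_Xd\xi_N=-\rho\,d\rho$ we get
\[
\alpha(X)=G,\qquad \mu(X)=\rho=Gw,\qquad i_Xd\alpha=0,\qquad i_Xd\mu=0
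\]
wherever these forms are defined.

By (3) there is $\ep>0$ with $G^{-1}[1-\ep^2,1]\subset W$. Take any smooth function $\varphi:[0,\infty)\to(0,\infty)$ which is constant near $0$ and satisfies $\varphi(w)=w$ for $w\geq\ep$. On $\bar\Sigma$ set
\[
\Lambda=\bigl(\varphi(w)-w\varphi'(w)\bigr)\,\alpha+\varphi'(w)\,\mu .
\]
Near $\{\rho=0\}$ the first coefficient is constant and the second vanishes. The first coefficient is supported in $\{w\leq\ep\}$. There $\rho=Gw\leq\ep$, since $G\leq1$ on $\bar\Sigma$, so $G=1-\rho^2/2\geq1-\ep^2$ and $\alpha$ is defined. Hence $\Lambda$ is a smooth form on all of $\bar\Sigma$. Since $dw(X)=0$, we obtain
\[
\Lambda(X)=G\,\varphi(w)>0,\qquad i_Xd\Lambda=(Gw-\rho)\,\varphi''(w)\,dw=0.\qedhere
\]
\end{proof}

\section{Proof of the theorem}

All the examples come from one magnetic Hamiltonian on the flat torus $\T^2=\R^2/(5\Z)^2$. Let $\chi:\R\to[0,1]$ be smooth, supported in $(1/2,2)$, with $\chi^{-1}(1)=\{1\}$. On the fundamental square $[-5/2,5/2]^2$ put
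\begin{equation}\label{eq:example}
\theta_x=\chi(|x|)\,\frac{x_1\,dx_2-x_2\,dx_1}{|x|},\qquad H(x,p)=\tfrac12|p+\theta_x|^2.
\end{equation}
We identify vectors with covectors. Then $|\theta_x|\leq1$, with equality exactly on the circle $|x|=1$, where $\theta$ is the counterclockwise unit tangent.

\begin{Lemma}\label{lemma:torus}
For the Hamiltonian \eqref{eq:example}, the level $\Sigma_{1/2}$ is of contact type, hence stable.
\end{Lemma}

\begin{proof}
On $\Sigma_{1/2}$ the velocity $\dot x=p+\theta_x$ is a unit vector $(\cos\psi,\sin\psi)$, and $d\psi$ is a globally defined closed 1-form. Expanding $|\theta_x|^2=|\dot x-p|^2$ gives
\[
\xi(X_H)=\langle p,\dot x\rangle=\tfrac12\bigl(|p|^2+1-|\theta_x|^2\bigr)\geq0,
\]
with equality exactly on the circle $C=\{|x|=1,\ p=0\}$. On $C$ we have $\dot x=\theta_x$, and $\dot p=-\frac12\nabla|\theta|^2=0$ because $|\theta|$ is maximal there. So $C$ is the orbit with $x(t)=(\cos t,\sin t)$, and $d\psi(X_H)=1$ on $C$.

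Thus $d\psi(X_H)>0$ on an open neighborhood of $C$ in $\Sigma_{1/2}$, and $\xi(X_H)$ has a positive lower bound on its compact complement. For small $\ep>0$ the form $\lambda=\xi+\ep\,d\psi$ therefore satisfies $\lambda(X_H)>0$ and $d\lambda=\omega|_{\Sigma_{1/2}}$.
\end{proof}

\begin{proof}[Proof of the theorem]
Let $\Sigma_k$ be a stable level of an arbitrary Tonelli Hamiltonian $H$, and let $G$ be given by Lemma \ref{lemma:max}. By (C) there are closed orbits in $G^{-1}(r)$ for values of $r$ arbitrarily close to $1$. By (3), $\Sigma_k$ has a closed orbit too.

Suppose in addition that $k=c_u(H)$. Consider the images in $T^*M$ of the graphs of exact 1-forms on the universal covering. As $H$ is proper, the equality $c_u(H)=k$ says precisely that every neighborhood of $\{H\leq k\}$ contains such an image, while no compact subset of $\{H<k\}$ does. By (1) these two sets are $\{G\leq1\}$ and $\{G<1\}$, so $c_u(G)=1$. Now (B) provides closed orbits of $G$ in every nontrivial class for $r$ slightly above $1$, and (C) provides one in the trivial class for almost every $r$ slightly below $1$. By (3), every class is represented by a closed orbit in $\Sigma_k$. This proves the criterion for instability.

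For the examples, apply Lemma \ref{lemma:max} to the level in Lemma \ref{lemma:torus}, and then Proposition \ref{prop:product} with $N=\T^{n-2}$ (for $n=2$ simply take $\bar G=G$). We get a Tonelli Hamiltonian $\bar G$ on $\T^n$ with $\bar G^{-1}(1)$ stable. It remains to check that
\[
e(\bar G)<1=c_u(\bar G)=c_0(\bar G).
\]
Recall that $G-1$ has the sign of $H-1/2$. On the section $(p,\eta)=(-\theta_x,0)$ we have $\bar G<1$, so $e(\bar G)<1$. On the zero section we have $\bar G\leq1$, so $c_u(\bar G)\leq c_0(\bar G)\leq1$. Finally, let $u$ be any smooth function on the universal covering $\R^2\times\R^{n-2}$. By Rolle's theorem, $t\mapsto u(\cos t,\sin t,0)$ has a critical point. At the corresponding point, $du=(p,\eta)$ satisfies $\langle p,\theta_x\rangle=0$, and $|\theta_x|=1$. Hence $H(x,p)\geq1/2$ and $\bar G\geq1$ there. Therefore $c_u(\bar G)\geq1$.
\end{proof}

\begin{Remark}
{\rm The last argument uses nothing about the second factor. It gives a stable level with $e<c_u=c_0$ on $\T^2\times N$ for every closed connected manifold $N$.}
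\end{Remark}

\subsection{An illustration of the criterion}
For contrast, here is an unstable critical level on a torus. On $\T^3=\R^3/(2\pi\Z)^3$ take $H=\frac12|p+\theta|^2$ with $\theta=\cos z\,dx+\sin z\,dy$. The momenta $p_x$ and $p_y$ are conserved, and on $\Sigma_{1/2}$
\[
p_x\cos z+p_y\sin z=-\tfrac12|p|^2.
\]
If $p_x=p_y=0$, then $p_z=0$ and $z$ is constant. Otherwise $z$ stays in an open half-circle. So no closed orbit with energy $1/2$ winds around the $z$-circle. Then (B) gives $c_u(H)\geq1/2$, and the zero section gives the opposite inequality. By the theorem, $\Sigma_{1/2}$ is not stable.

\end{document}
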